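\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Hnm}{H(\nu\mid\mu)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[Concentration around convex sets]{Concentration around convex sets at the
Cram\'er rate for log-concave measures}
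\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dimension-free isoperimetric inequality is proved for convex sets, for every
log-concave measure and every norm. It establishes the optimal concentration
conjecture of R.~Lata{\l}a and J.~O.~Wojtaszczyk at level $p$, with a universal
constant, for all convex sets of measure at most $e^{-2p}$, and up to a factor
$\log(2+p)$ for the other convex sets. As a consequence, the best barycentric
transportation cost inequality is determined by the Cram\'er transform, up to a
logarithm of the entropy which disappears under regular growth. A modified
logarithmic Sobolev inequality and deviation bounds for empirical means follow.
The proof uses the recent solution of the Kannan--Lov\'asz--Simonovits problem.
The conjecture for non-convex sets is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mu$ is a centered log-concave probability measure on $\R^n$: it has
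a density $e^{-V}$ with $V:\R^n\to(-\infty,\infty]$ convex, and its barycenter
$\bary\mu$ is $0$. The random vector $X$ has law $\mu$. The letters
$c,C,C_0,C_1,\dots$ denote positive universal constants; $c$ and $C$ may change
from line to line.

\subsection{Transportation cost inequalities and concentration of measure}

We begin with the question which motivates this work: can a transportation cost
inequality be read off the large deviations of \emph{linear} statistics?

\head{$T_1$-inequalities.}
Fix a norm $\|\cdot\|$ on $\R^n$ and let $\T(\mu,\nu)=\inf\E\|X-Y\|$, the infimum
running over the couplings of $X\sim\mu$ and $Y\sim\nu$. N.~Gozlan and
C.~L\'eonard \cite{GL} studied the inequalities $\alpha(\T(\mu,\nu))\le\Hnm$,
where $H$ is the relative entropy. They related $\alpha$ to the large deviations
of the empirical measure. Extending a theorem of S.~Bobkov and F.~G\"otze
\cite{BG}, they characterized the admissible convex $\alpha$ through the Laplace
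transforms of all $1$-Lipschitz functions. Their integral criteria involve
exponential moments of $\|X\|$, which in general grow with the dimension.

\head{Barycentric cost.}
Restricting the test functions to convex ones leads to the cost
$\Tb(\mu,\nu)=\inf\E\|X-\E[Y\mid X]\|$, which originates in the work of K.~Marton
\cite{Mar}. For measures with a finite first moment, one has the duality formula
\cite{GRST}
\begin{equation}\label{eq-dual}
\Tb(\mu,\nu)=\sup\left\{\int g\,d\mu-\int g\,d\nu;\ g\text{ convex and
$1$-Lipschitz}\right\}.
\end{equation}
This cost measures how $\mu$ concentrates around convex sets.

\head{The Cram\'er bound.}
Let $\Lambda_\mu(\theta)=\log\E e^{\la\theta,X\ra}$ and put
\[
r(q)=\sup\{\|\bary\nu\|;\ \Hnm\le q\},\qquad q\ge0 .
\]
This is the largest norm on the level set $\{\Lambda_\mu^*\le q\}$ of the Cram\'er
transform. It describes the large deviations of the norm of an empirical mean.
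Since $\T\ge\Tb\ge\|\bary\nu\|$, no transportation cost inequality can do better
than $r$.

\head{The conjecture of Lata{\l}a and Wojtaszczyk.}
For $p\ge1$ write
\[
|\theta|_{p,\mu}=\big(\E|\la\theta,X\ra|^p\big)^{1/p},\qquad
Z_p=\{x;\ \la\theta,x\ra\le|\theta|_{p,\mu}\text{ for all }\theta\}.
\]
For symmetric $\mu$, the centroid body $Z_p$ is equivalent to
$\{\Lambda_\mu^*\le p\}$ up to universal dilations. R.~Lata{\l}a and
J.~O.~Wojtaszczyk \cite{LW} conjectured that every symmetric log-concave measure
satisfies
\begin{equation}\label{eq-LW}
\mu(A+CZ_p)\ge\min\{e^p\mu(A),1/2\}
\end{equation}
for all Borel sets $A$ and all $p\ge2$. They showed that \eqref{eq-LW} and
Cheeger's inequality together amount to an infimum convolution inequality with
cost $\Lambda_\mu^*(\cdot/C)$. The conjecture says that the Cram\'er bound is
attained for all norms at once.

\head{Known results.}
Inequality \eqref{eq-LW} is proved in \cite{LW} for product measures, for
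$\ell_r$-balls, and for sets of measure at most $e^{-cn}$. R.~Lata{\l}a and
P.~Nayar \cite{LN} obtained it in general with a power of $n$ in place of $C$.
Three recent preprints bear on the question. The first one, by P.~Bizeul,
B.~Klartag and J.~Lehec \cite{BKL} (see also \cite{BK}), proves the
Kannan--Lov\'asz--Simonovits conjecture.

\begin{thm}[\cite{BKL,BK}]\label{res-KLS}
There is a universal $\kappa\ge1$ such that every log-concave probability measure
$\sigma$ with $\Cov\sigma\le I$ satisfies
$\Var_\sigma f\le\kappa\int|\nabla f|^2d\sigma$ for all locally Lipschitz $f$.
\end{thm}

This yields \eqref{eq-LW} with $Cp$ in place of $C$. The second one \cite{OAI}
gives a dimension-free logarithmic Sobolev inequality when linear functionals are
subgaussian; it concerns Euclidean enlargements. In the third one, H.~Zhang
\cite{Zh} proves that $(\E\|X\|^p)^{1/p}\le\E\|X\|+C\sigma_p$, where
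\[
\sigma_p=\sup\{|\theta|_{p,\mu};\ \|\theta\|_*\le1\}.
\]
As he points out, Conjecture 3 of \cite{LW} asks for more, namely a bound of order
$\sigma_p$ on the \emph{fluctuations} of $\|X\|$.

\subsection{Presentation of the results}

The main result is the following isoperimetric inequality. Neither $\mu$ nor $A$
is assumed to be symmetric.

\begin{thm}\label{res-iso}
There is a universal $c\in(0,1]$ such that for all $p\ge1$, all $t\ge0$ and all
closed convex sets $A$,
\[
\mu(A+tZ_p)\ge\min\{e^{cpt}\mu(A),\,e^{-p}\}.
\]
\end{thm}

In terms of a norm: a convex set of measure $e^{-p}$ has boundary measure at
least $c\,e^{-p}p/\sigma_p$. Only one-dimensional marginals enter this bound.

\begin{cor}\label{res-LW}
Let $A$ be a closed convex set.
\begin{enumerate}
\item[(a)] If $p\ge1$ and $\mu(A)\le e^{-2p}$, then $\mu(A+CZ_p)\ge e^p\mu(A)$.
\item[(b)] If $k\ge1$ is an integer and $\mu(A)\ge\exp(-2^k)$, then
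$\mu\big(A+C\sum_{j<k}Z_{2^j}\big)\ge1/2$, the sum starting at $j=0$.
\end{enumerate}
In particular, \eqref{eq-LW} holds for all convex sets with $C\log(2+p)$ in place
of $C$.
\end{cor}

The corresponding \textbf{transportation cost inequality} is expressed with
\[
\Theta(q)=\int_0^q r(u)\,\frac{du}{u}.
\]

\begin{thm}\label{res-TCI}
For every norm and every $q>0$,
\[
r(q)\le\sup\{\Tb(\mu,\nu);\ \Hnm\le q\}\le C\,\Theta(q).
\]
One always has $\Theta(q)\le Cr(q)\log(2+q)$. If $r(u)\le K(u/q)^\gamma r(q)$ for
$1\le u\le q$, with $K\ge1$ and $0<\gamma\le1$, then
$\Theta(q)\le C(K/\gamma)\,r(q)$.
\end{thm}

Under the last condition, the best barycentric inequality is thus identified up to
a constant. \textbf{Applications} are given in Section \ref{sec-appl}: a modified
logarithmic Sobolev inequality for log-concave densities whose Hamiltonian is the
log-Laplace transform, lower deviations of empirical means, and the lower half of
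Conjecture 3 of \cite{LW} up to a factor $\log(2+p)$.

\head{What is not proved.}
These results fall short of the full conjecture. They say nothing about non-convex
sets, nor about upper deviations of convex functions, and we do not know how to
remove the logarithm from Corollary \ref{res-LW} and Theorem \ref{res-TCI} in
general.

\head{Tools.}
Theorem \ref{res-KLS} is the only recent result that we use. It is Euclidean, and
the work consists in passing from it to the bodies $Z_p$, which may be far from
ellipsoids. The two new steps are Proposition \ref{res-var}, which is in the
spirit of \cite{LN}, and a semiconvexity estimate for a free energy under a
covariance constraint (Section \ref{sec-semiconvex}). Several ingredients are
borrowed. Lemma \ref{res-tilt} integrates the strong self-concordance of the
log-Laplace transform \cite{LLV}. Lemma \ref{res-BL} is a variant of the
reinforced Brascamp--Lieb inequalities of \cite{BC,CE}, obtained by the method of
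\cite{CFM}. The smoothing of Section \ref{sec-smooth} uses the Hamilton--Jacobi
semigroup, as in \cite{BGL,LL}.

\tableofcontents

\section{From a free energy to isoperimetry. Heuristics}

This section only describes the strategy. Let $A$ be convex with $\mu(A)=e^{-p}$,
let $g$ be the distance to $A$ for the norm whose unit ball is $Z_p$, and consider
the concave function
\begin{equation}\label{eq-F}
F(s)=-\log\int e^{-sg}\,d\mu,\qquad s\ge0 .
\end{equation}
It increases from $0$ to $p$. If $\mu(A+tZ_p)$ grows at an exponential rate
$\lambda$ much smaller than $p$, then $F$ is already of order $p$ at $s=2\lambda$.
Its slope must then fall from about $p/\lambda$ to about $1$ within
$\log(p/\lambda)$ doublings of $s$. We shall exclude this by showing that
\emph{each doubling lowers the slope by at most a constant}.

Now $-F''(s)$ is the variance of $g$ under the log-concave measure proportional to
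$e^{-sg}\mu$. Theorem \ref{res-KLS} cannot be applied directly, for two reasons.

First, $\nabla g$ is only known to lie in the polar body of $Z_p$. For the uniform
measure on a cube, $|\nabla(sg)|^2$ may be of order $s^2$, while we need $s$. It
turns out that such large gradients cannot vary smoothly: a random vector which
satisfies a Poincar\'e inequality and lies in $\{\Lambda\le s\}$ has variance
$O(s)$. This allows us to smooth $sg$ at the price $O(s)$, and to control the
non-linear part of the smoothed function.

Second, the covariance of $e^{-sg}\mu$ is not controlled, and its barycenter may
follow a complicated path. We therefore interpolate between two values of $s$ in
another way. The barycenter is forced to move on a segment, and the covariance is
forced to stay below the sum of its two end values. Both constraints have Lagrange
multipliers which preserve log-concavity.

\section{The log-Laplace transform and the Poincar\'e inequality}

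The variance of a random vector is $\Var\xi=\E|\xi-\E\xi|^2$. A measure is
isotropic if it is centered with covariance $I$.

\subsection{Classical facts}

By Borell's lemma \cite{BGVV}, there is $C_0\ge1$ such that every log-concave
$\rho$ satisfies
\begin{equation}\label{eq-Borell}
|\theta|_{q,\rho}\le C_0\,\frac qp\,|\theta|_{p,\rho},\qquad 1\le p\le q .
\end{equation}
In particular $Z_p\subset Z_q\subset C_0(q/p)Z_p$.

\begin{lemma}\label{res-Laplace}
Let $C_1=2eC_0$. If $\rho$ is log-concave, $p\ge1$ and
$|\theta|_{p,\rho}\le p/C_1$, then $\Lambda_\rho(\theta)\le C_1|\theta|_{p,\rho}$.
\end{lemma}

\proof
As $\Lambda_\rho$ is convex and vanishes at $0$, we may assume
$|\theta|_{p,\rho}=p/C_1$. The $k$-th absolute moment of $\la\theta,\cdot\ra$ is
at most $(p/2)^k$ for $k\le p$, and at most $(k/2e)^k\le2^{-k}k!$ for $k>p$. Hence
$e^{\Lambda_\rho(\theta)}\le e^{p/2}+1/2\le e^p$.
\endproof

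Let $g$ be Lipschitz with $|\nabla g|_{2,\mu}\le a$ almost everywhere. In
coordinates where $\mu$ is isotropic, $g$ is $a$-Lipschitz for the Euclidean norm.
Theorem \ref{res-KLS} and the exponential integrability which follows from a
Poincar\'e inequality \cite[Chapter 3]{Led} give
\begin{equation}\label{eq-GM}
\Var_\mu g\le\kappa a^2,\qquad
\log\E e^{\lambda(g(X)-\E g(X))}\le C\lambda^2a^2\quad\text{for }|\lambda|\le c/a .
\end{equation}

\subsection{The covariance of a tilted measure}

Until the end of this section, $\rho$ is an isotropic log-concave measure whose
log-Laplace transform $\Lambda$ is finite everywhere. Note that $\Lambda\ge0$.

\begin{lemma}\label{res-tilt}
For all $\eta\in\R^n$,
$\ \|\log\nabla^2\Lambda(\eta)\|_\HS^2\le4\kappa\,\la\eta,\nabla\Lambda(\eta)\ra$.
\end{lemma}

\proof
For $t\in[0,1]$, the matrix $\Sigma_t=\nabla^2\Lambda(t\eta)$ is the covariance of
the log-concave probability measure proportional to $e^{t\la\eta,x\ra}\rho(dx)$.
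Let $Y$ have this law, translated so as to be centered, and put
$\widetilde Y=\Sigma_t^{-1/2}Y$, $M=\log\Sigma_t$ and $N(t)=\Tr M^2$. Since
$\dot\Sigma_t=\E[\la\eta,Y\ra YY^{\mathsf T}]$, we have
\[
N'(t)=2\Tr\big(M\Sigma_t^{-1/2}\dot\Sigma_t\Sigma_t^{-1/2}\big)
=2\Cov\big(\la M\widetilde Y,\widetilde Y\ra,\la\eta,Y\ra\big).
\]
Theorem \ref{res-KLS} gives
$\Var\la M\widetilde Y,\widetilde Y\ra\le4\kappa N(t)$. Hence
$N'\le4(\kappa N\la\Sigma_t\eta,\eta\ra)^{1/2}$. As $N(0)=0$,
\[
N(1)\le4\kappa\left(\int_0^1\la\Sigma_t\eta,\eta\ra^{1/2}dt\right)^2
\le4\kappa\int_0^1\la\Sigma_t\eta,\eta\ra\,dt
=4\kappa\la\eta,\nabla\Lambda(\eta)\ra. \qedhere
\]
\endproof

\subsection{Random vectors in a level set of $\Lambda$}

\begin{prop}\label{res-var}
Let $\xi$ be a bounded random vector in $\R^n$ such that
$\Var\varphi(\xi)\le P\,\E|\nabla\varphi(\xi)|^2$ for all smooth $\varphi$. Then
\[
\Var\xi\le(2\kappa P+4)\,\E\Lambda(2\xi).
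\]
\end{prop}

\proof
The map $\eta\mapsto\eta+\nabla\Lambda(\eta)$ is a smooth diffeomorphism of
$\R^n$. Given $\theta$, write $\theta=\eta+m$ with $m=\nabla\Lambda(\eta)$, and
define $R(\theta)=\eta-m$. By convexity and because $\Lambda(\eta)\ge0$,
\[
\Lambda(2\theta)\ge\Lambda(\eta)+\la m,2\theta-\eta\ra\ge\la m,\eta\ra+2|m|^2 ,
\]
and $\la m,\eta\ra\ge0$. In particular,
\begin{equation}\label{eq-R1}
|\theta-R(\theta)|^2=4|m|^2\le2\Lambda(2\theta).
\end{equation}
The differential of $R$ at $\theta$ is $(I-\Sigma)(I+\Sigma)^{-1}$, with
$\Sigma=\nabla^2\Lambda(\eta)$. Since $|1-\lambda|/(1+\lambda)\le|\log\lambda|/2$
for $\lambda>0$, Lemma \ref{res-tilt} yields
\begin{equation}\label{eq-R2}
\|\nabla R(\theta)\|_\HS^2\le\kappa\la\eta,m\ra\le\kappa\Lambda(2\theta).
\end{equation}
Apply the hypothesis to each coordinate of $R$. By \eqref{eq-R1} and
\eqref{eq-R2},
\[
\Var\xi\le2\Var R(\xi)+2\E|\xi-R(\xi)|^2\le(2\kappa P+4)\,\E\Lambda(2\xi). \qedhere
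\]
\endproof

\subsection{A Brascamp--Lieb inequality with a remainder}

Recall the Brascamp--Lieb inequality \cite{BL}: if $\sigma=e^{-W}dx$ is a
probability measure with $W$ smooth and $\nabla^2W>0$, then
$\Var_\sigma f\le\int\la(\nabla^2W)^{-1}\nabla f,\nabla f\ra\,d\sigma$. We also
need the following variant, in which the constant $1$ in front of the first term
is essential.

\begin{lemma}\label{res-BL}
Let $\sigma=e^{-W}dx$ be a probability measure with $W$ smooth and convex, and
$\Cov\sigma\le I$. Let $\varphi$ be a smooth Lipschitz function which is
uncorrelated with every coordinate under $\sigma$. Suppose that
$\nabla\varphi=Ba+\zeta$, where $a\in\R^n$, $\zeta$ is a bounded vector field, and
$B$ is a bounded field of symmetric matrices with $0\le B\le\nabla^2W$. Then
\[
\Var_\sigma\varphi\le\E_\sigma\la Ba,a\ra+\kappa\Var_\sigma\zeta .
\]
\end{lemma}

\proof
Let $L=\Delta-\la\nabla W,\nabla\ra$. For $f\in C_c^\infty$, Bochner's formula and
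Theorem \ref{res-KLS} give
\[
\E_\sigma(Lf)^2=\E_\sigma\|\nabla^2f\|_\HS^2+\E_\sigma\la\nabla^2W\nabla f,\nabla f\ra
\ge\kappa^{-1}\Var_\sigma\nabla f+\E_\sigma\la B\nabla f,\nabla f\ra .
\]
Integrating by parts and completing two squares, we get
\begin{align*}
-2\E_\sigma[\varphi Lf]-\E_\sigma(Lf)^2
&\le\E_\sigma\big[2\la Ba,\nabla f\ra-\la B\nabla f,\nabla f\ra\big]\\
&\qquad+2\E_\sigma\la\zeta,\nabla f\ra-\kappa^{-1}\Var_\sigma\nabla f\\
&\le\E_\sigma\la Ba,a\ra+\kappa\Var_\sigma\zeta
+2\la\E_\sigma\zeta,\E_\sigma\nabla f\ra .
\end{align*}
The space $L(C_c^\infty)$ is dense among the centered functions of $L^2(\sigma)$,
see \cite{CFM}. Let $-Lf$ tend to $\varphi-\E_\sigma\varphi$. The left-hand side
tends to $\Var_\sigma\varphi$, and $\E_\sigma\nabla f=-\E_\sigma[xLf]$ tends to
$\Cov_\sigma(x,\varphi)=0$.
\endproof

\section{The free energy of a convex function}

\subsection{Statement of the main estimate}

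\begin{thm}\label{res-energy}
There are universal constants $C_2,C_3$ with the following property. Let $p\ge1$
and let $g:\R^n\to[0,\infty)$ be convex, with $|\theta|_{p,\mu}\le1$ for every
subgradient $\theta$ of $g$. Define $F$ by \eqref{eq-F}. If $0<s\le p/C_2$ and
$F(3s)\le p$, then
\[
2F(2s)-F(s)-F(3s)\le C_3\,s .
\]
\end{thm}

The proof occupies the rest of the section. It does not use that $\mu$ is
centered.

\subsection{Reductions and choice of a Euclidean structure}

Convolve $g$ with a smooth probability density supported in a ball of radius
$\varepsilon$. Replace $\mu$ by the probability measure proportional to
$e^{-\varepsilon|x|^2/2}\,(\mu*\mathcal N(0,\varepsilon I))$. As
$\varepsilon\to0$, the values of $F$ converge, and the norms $|\cdot|_{p,\mu}$
converge uniformly on the unit sphere. It is therefore enough to prove the
estimate under the following assumptions:
\begin{itemize}
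\item $V$ is smooth, and $\nabla^2V$ lies between two positive multiples of $I$;
\item $g\ge0$ is smooth and convex, with bounded gradient and Hessian;
\item $|\nabla g|_{p,\mu}\le2$ everywhere, and $F(3s)\le2p$.
\end{itemize}

For $i=1,3$, let $\nu_i=e^{F(is)-isg}\mu$. These are log-concave probability
measures, and
\begin{equation}\label{eq-Gibbs}
H(\nu_i\mid\mu)+is\int g\,d\nu_i=F(is).
\end{equation}
Let $b_i=\bary\nu_i$, let $Y_i\sim\nu_i$ be independent, and let $\rho$ be the law
of $Y_1+Y_3-b_1-b_3$. It is centered and log-concave, and $\Lambda_\rho$ is finite
everywhere. Our assumptions are invariant under linear changes of variables, so we
may assume that $\rho$ is isotropic. Then
\begin{equation}\label{eq-cov}
\Cov\nu_1\le I,\qquad\Cov\nu_3\le I .
\end{equation}

Since $g\ge0$, we have $\nu_i\le e^{2p}\mu$. Hence
$|\theta|_{p,\nu_i}\le e^2|\theta|_{p,\mu}$ and
$|\theta|_{p,\rho}\le4e^2|\theta|_{p,\mu}$. Put
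\[
D=\{\theta;\ |\theta|_{p,\mu}\le4s\},\qquad
\beta=(b_3-b_1)/2,\qquad C_2=32e^2C_1 .
\]
The gradient of $2sg$ takes its values in $D$. As $s\le p/C_2$, Lemma
\ref{res-Laplace} applies to $\rho$, and we obtain for all $\theta\in D$ and
$\tau\in[0,1]$
\begin{equation}\label{eq-D}
\Lambda_\rho(2\tau\theta)\le C_2\,\tau s,\qquad|\la\theta,\beta\ra|\le4e^2s .
\end{equation}

\subsection{Smoothing}\label{sec-smooth}

\begin{lemma}\label{res-smooth}
There is a smooth convex function $h\le2sg$ such that $\nabla h\in D$ and
$\nabla^2h\le I$ everywhere, and
\[
-\log\int e^{-h}d\mu\ge F(2s)-(2\kappa+4)C_2\,s .
\]
\end{lemma}

\proof
Let $u_0=2sg$ and $u_t(x)=\min_y\{u_0(y)+|x-y|^2/(2t)\}$ for $t>0$. The minimizer
$y=(\mathrm{id}+t\nabla u_0)^{-1}(x)$ is smooth in $(t,x)$, and
\[
\nabla u_t(x)=\nabla u_0(y)\in D,\qquad0\le\nabla^2u_t\le I/t,\qquad
\partial_tu_t=-|\nabla u_t|^2/2 .
\]
We translate $u_t$ so as to compensate its mean gradient. Let $m(t,z)$ be the mean
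of $\nabla u_t(\cdot+z)$ under the probability measure proportional to
$e^{-u_t(\cdot+z)}\mu$. This vector field is bounded, continuous, and locally
Lipschitz in $z$. Solve $\dot z_t=m(t,z_t)$ on $[0,1]$ with $z_0=0$, and set
\[
h_t(x)=u_t(x+z_t)-\frac12\int_0^t|\dot z_v|^2dv .
\]
Let $\sigma_t$ be the probability measure proportional to $e^{-h_t}\mu$. Then
$\dot z_t=\E_{\sigma_t}\nabla h_t$ and
$\partial_th_t=-|\nabla h_t-\dot z_t|^2/2$. Consequently $h_t\le h_0=2sg$, and
\begin{equation}\label{eq-flow}
\frac{d}{dt}\log\int e^{-h_t}d\mu=\frac12\Var_{\sigma_t}\nabla h_t .
\end{equation}

Fix $t\in(0,1]$ and consider $\xi=\sqrt t\,\nabla h_t$ under $\sigma_t$. With
$M=\nabla^2h_t$, we have $M(\nabla^2V+M)^{-1}M\le M\le I/t$. The Brascamp--Lieb
inequality thus gives $\Var\varphi(\xi)\le\E|\nabla\varphi(\xi)|^2$ for all smooth
$\varphi$. By Proposition \ref{res-var} and \eqref{eq-D},
\[
\Var_{\sigma_t}\nabla h_t=\frac{\Var\xi}{t}\le\frac{(2\kappa+4)C_2\,s}{\sqrt t}.
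\]
Integrating \eqref{eq-flow} over $[0,1]$ shows that $h=h_1$ has the required
properties.
\endproof

\subsection{Semiconvexity under a covariance constraint}\label{sec-semiconvex}

For $t\in[-1,1]$, put $\alpha_t=1+t/2$ and $a_t=(b_1+b_3)/2+t\beta$. For
$y\in\R^n$ and a symmetric matrix $Q\ge0$, define
\begin{gather*}
W_{t,y,Q}(x)=V(x+a_t)+\alpha_th(x+a_t)+\la y,x\ra+\tfrac12\la Qx,x\ra,\\
J(t,y,Q)=-\log\int e^{-W_{t,y,Q}}dx-\tfrac12\Tr Q,\qquad
\psi(t)=\sup_{y,\,Q\ge0}J(t,y,Q).
\end{gather*}
One may think of $\psi(t)$ as the least value of $\Hnm+\alpha_t\int h\,d\nu$ among
the measures $\nu$ with barycenter $a_t$ and covariance at most $I$. Only the easy
half of this duality is needed.

\begin{lemma}\label{res-ends}
The function $\psi$ is continuous on $[-1,1]$, the supremum defining it is
attained, and
\[
\psi(-1)\le F(s),\qquad\psi(1)\le F(3s),\qquad\psi(0)\ge-\log\int e^{-h}d\mu .
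\]
\end{lemma}

\proof
If $\Hnm<\infty$ and $Y\sim\nu$, the Gibbs variational inequality gives
\begin{multline}\label{eq-weak}
J(t,y,Q)\le\Hnm+\alpha_t\E h(Y)+\la y,\E Y-a_t\ra\\
+\tfrac12\E\la Q(Y-a_t),Y-a_t\ra-\tfrac12\Tr Q .
\end{multline}
Take $t=-1$ and $\nu=\nu_1$. Here $a_t=b_1$ and $\alpha_th\le sg$, so that
\eqref{eq-Gibbs} and \eqref{eq-cov} give $\psi(-1)\le F(s)$. Taking $t=1$ and
$\nu=\nu_3$ gives $\psi(1)\le F(3s)$. The third inequality is
$\psi(0)\ge J(0,0,0)$.

Next, let $\nu$ be uniform on the ball of radius $1/4$ centered at $a_t-e/4$,
where $e$ is a unit vector with $y=|y|e$. Then \eqref{eq-weak} shows that
$J(t,y,Q)\le K-|y|/4-\frac38\Tr Q$, with $K<\infty$ independent of $(t,y,Q)$. The
supremum can thus be restricted to a fixed compact set. Since $J$ is continuous,
the lemma follows.
\endproof

\begin{lemma}\label{res-semiconvex}
Let $C_4=4e^2+\kappa(2\kappa^2+4)C_2/4$. Then $t\mapsto\psi(t)+C_4st^2/2$ is
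convex on $[-1,1]$.
\end{lemma}

\proof
Fix $t_0\in(-1,1)$ and a maximizer $(y_0,Q_0)$ of $J(t_0,\cdot,\cdot)$. Let
$\sigma$ be the probability measure with density proportional to $e^{-W}$, where
$W=W_{t_0,y_0,Q_0}$. It is log-concave. Differentiating $J$ in $y$ shows that
$\sigma$ is centered. Differentiating in $Q$ along nonnegative matrices shows that
$\Cov\sigma\le I$. Below, $V$, $h$ and their derivatives are evaluated at
$x+a_{t_0}$.

Since $0\le\nabla^2h\le I$, Theorem \ref{res-KLS} shows that the random vector
$\nabla h$ satisfies, under $\sigma$, the hypothesis of Proposition \ref{res-var}
with $P=\kappa$. With \eqref{eq-D}, this gives
\begin{equation}\label{eq-varh}
\Var_\sigma\nabla h\le(2\kappa^2+4)C_2\,s .
\end{equation}

For a vector $w$ to be chosen, let $j(t)=J(t,y_0+(t-t_0)w,Q_0)$. Then $j\le\psi$
and $j(t_0)=\psi(t_0)$. Put $B=\nabla^2V+\alpha_{t_0}\nabla^2h$, so that
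$0\le B\le\nabla^2W$. The first two derivatives at $t_0$ of the potential
$W_{t,y_0+(t-t_0)w,Q_0}$ are
\[
\dot W=\la\nabla V+\alpha_{t_0}\nabla h,\beta\ra+\tfrac12h+\la w,x\ra,\qquad
\ddot W=\la B\beta,\beta\ra+\la\nabla h,\beta\ra .
\]
The potential is strongly convex, $\dot W$ is Lipschitz and $\ddot W$ is bounded,
so we may differentiate under the integral sign:
\[
j''(t_0)=\E_\sigma\ddot W-\Var_\sigma\dot W .
\]
As $\Cov\sigma$ is invertible, we can choose $w$ so that $\dot W$ is uncorrelated
with every coordinate. Since $\nabla\dot W=B\beta+(\frac12\nabla h+w)$, Lemma
\ref{res-BL} gives
\[
\Var_\sigma\dot W\le\E_\sigma\la B\beta,\beta\ra+\frac\kappa4\Var_\sigma\nabla h .
\]
The terms in $B$ cancel. By \eqref{eq-D} and \eqref{eq-varh},
\[
j''(t_0)\ge\E_\sigma\la\nabla h,\beta\ra-\frac\kappa4\Var_\sigma\nabla h\ge-C_4s .
\]

Thus, for $\varepsilon>0$, the continuous function
$\psi(t)+(C_4s/2+\varepsilon)t^2$ is touched from below at each interior point by
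a function with positive second derivative at that point. Its difference with an
affine function has no interior local maximum, so it lies below all its chords.
Let $\varepsilon$ tend to $0$.
\endproof

\proof[Proof of Theorem \ref{res-energy}]
By Lemmas \ref{res-smooth}, \ref{res-ends} and \ref{res-semiconvex},
\[
2F(2s)-2(2\kappa+4)C_2s\le2\psi(0)\le\psi(-1)+\psi(1)+C_4s\le F(s)+F(3s)+C_4s .
\qedhere
\]
\endproof

\section{The isoperimetric inequality}

\subsection{Convex sets of measure $e^{-p}$}

\begin{prop}\label{res-ratio}
Let $p\ge1$ and let $A$ be closed and convex with $\mu(A)=e^{-p}$. The right
derivative $\lambda\in[0,\infty]$ of $t\mapsto\log\mu(A+tZ_p)$ at $0$ satisfies
$\lambda\ge cp$.
\end{prop}

\proof
Let $g(x)=\min\{t\ge0;\ x\in A+tZ_p\}$. This function is convex, its subgradients
satisfy $|\theta|_{p,\mu}\le1$, and $F\le p$ on $[0,\infty)$. Since $F'$ is
nonincreasing,
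\[
2F(2s)-F(s)-F(3s)=\int_s^{2s}\big(F'(v)-F'(v+s)\big)dv
\ge\frac s2\big(F'(3s/2)-F'(2s)\big).
\]
By Theorem \ref{res-energy}, $F'(v)\le F'(4v/3)+2C_3$ for $0<v\le p/C_2$. For
$v\ge p/C_2$, concavity gives $F'(v)\le F(v)/v\le C_2$. Iterating the first
inequality, we obtain $F'(v)\le C(1+\log(p/v))$ for $0<v\le p$, and therefore
\begin{equation}\label{eq-Fbound}
F(s)\le Cs\big(1+\log(p/s)\big),\qquad0<s\le p .
\end{equation}

The function $t\mapsto\log\mu(A+tZ_p)$ is concave by Pr\'ekopa's theorem, and it
tends to $0$ at infinity. Hence $\lambda>0$ and
$\mu(g\le t)\le e^{\lambda t-p}$. We may assume $2\lambda\le p$. Then
\[
e^{-F(2\lambda)}=\int_0^\infty2\lambda e^{-2\lambda t}\mu(g\le t)\,dt\le2e^{-p},
\]
so that $F(2\lambda)\ge(1-\log2)p$. Comparing with \eqref{eq-Fbound}, we see that
$x=2\lambda/p$ satisfies $x(1+\log(1/x))\ge c$. This bounds $x$ from below.
\endproof

\subsection{Proofs of Theorem \ref{res-iso} and Corollary \ref{res-LW}}

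\proof[Proof of Theorem \ref{res-iso}]
Assume $\mu(A)>0$. The function $\ell(t)=\log\mu(A+tZ_p)$ is concave,
nondecreasing and continuous on $[0,\infty)$. Suppose that $q=-\ell(t)\ge p$.
Apply Proposition \ref{res-ratio} at level $q$ to the closed convex set $A+tZ_p$.
Since $Z_p\supset\frac{p}{C_0q}Z_q$, the right derivative of $\ell$ at $t$ is at
least $\frac{p}{C_0q}\,cq=cp/C_0$. Thus $\ell$ increases at least at this rate
until it reaches $-p$.
\endproof

\proof[Proof of Corollary \ref{res-LW}]
Statement (a) is Theorem \ref{res-iso} with $t=1/c$.

By the same theorem, adding $c^{-1}Z_{2^j}$ to a closed convex set of measure at
least $\exp(-2^{j+1})$ produces a closed convex set of measure at least
$\exp(-2^j)$. Hence $A'=A+c^{-1}\sum_{j<k}Z_{2^j}$ has measure at least $1/e$. Let
$g$ be the distance to $A'$ for the norm with unit ball $Z_1$. By
\eqref{eq-Borell} and \eqref{eq-GM}, $\Var_\mu g\le C$. As $g$ vanishes on $A'$,
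$\E g(X)\le(e\Var_\mu g)^{1/2}\le C$. Markov's inequality gives
$\mu(A'+CZ_1)\ge1/2$, which proves (b).

Finally, if $\mu(A)>e^{-2p}$, apply (b) with $2^{k-1}<2p\le2^k$ and use
$Z_{2^j}\subset2C_0Z_p$ for $j<k$.
\endproof

\begin{remark}
The convexity of $A$ is what makes the measures $\nu_i$, $\sigma_t$ and $\sigma$
log-concave. This is why the argument gives no information on general sets.
\end{remark}

\section{The transportation cost inequality}

In this section a norm $\|\cdot\|$ is fixed, and Lipschitz constants refer to it.

\subsection{The function $r$}

\begin{lemma}\label{res-r}
\begin{enumerate}
\item[(a)] $r$ is nondecreasing and $r(q)/q$ is nonincreasing. Hence $\Theta$ is
concave and $\Theta\ge r$.
\item[(b)] For $q\ge1$, $\ \sigma_q/3\le r(q)\le2C_1\sigma_q$.
\item[(c)] For $q\le1$, $\ c\sigma_2\sqrt q\le r(q)\le C\sigma_2\sqrt q$. Moreover,
$|\int g\,d\mu-\int g\,d\nu|\le C\sigma_2\sqrt q$ if $g$ is $1$-Lipschitz and
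$\Hnm\le q\le1$.
\end{enumerate}
\end{lemma}

\proof
We use the entropy inequality $\int f\,d\nu\le\Hnm+\log\int e^fd\mu$. Let
$\|\theta\|_*\le1$ and $Y=\la\theta,X\ra$.

(a) For $L\ge1$, replacing $\nu$ by $\nu/L+(1-1/L)\mu$ divides the barycenter by
$L$ and the entropy by at least $L$.

(b) The upper bound follows from the entropy inequality with
$f=q\la\theta,\cdot\ra/(C_1\sigma_q)$ and Lemma \ref{res-Laplace}. Conditioning
$\mu$ on a half-space shows that $\P(\pm Y>r(q))\le e^{-q}$. By (a),
$\P(|Y|>Lr(q))\le2e^{-Lq}$ for $L\ge1$. Integrating, $\E|Y|^q\le3r(q)^q$.

(c) The upper bounds follow from the entropy inequality and \eqref{eq-GM}, with
$|\lambda|=c\sqrt q/\sigma_2$. For the lower bound, let $\nu$ have the density
$1+\sqrt q\,(\operatorname{sgn}Y-\E\operatorname{sgn}Y)/2$ with respect to $\mu$.
Then $\Hnm\le q$ and $\la\theta,\bary\nu\ra=\sqrt q\,\E|Y|/2$. Conclude with
\eqref{eq-Borell}.
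\endproof

\subsection{Lower deviations of convex functions}

\begin{prop}\label{res-lower}
For every convex $1$-Lipschitz function $g$ and every $p\ge1$,
\[
\P\big(g(X)\le\E g(X)-C\,\Theta(p)\big)\le e^{-p}.
\]
\end{prop}

\proof
Suppose that $A=\{g\le a\}$ has measure at least $e^{-p}$. Choose an integer
$k\ge1$ with $p\le2^k\le2p$. By Lemma \ref{res-r}(b), the norm is at most $3r(q)$
on $Z_q$. Corollary \ref{res-LW}(b) therefore shows that $g$ has a median which is
at most
\[
a+C\sum_{j<k}r(2^j)\le a+\frac{C}{\log2}\,\Theta(2^k)\le a+\frac{2C}{\log 2}\,\Theta(p).
\]
By \eqref{eq-GM} and Lemma \ref{res-r}, the mean of $g$ differs from any median by
at most $\sqrt\kappa\,\sigma_2\le C\Theta(p)$. Hence $a\ge\E g(X)-C\Theta(p)$, and
the result follows on increasing $C$.
\endproof

Since $\Theta(Lp)\le L\Theta(p)$, the variable
$U=(\E g(X)-g(X))/(C\Theta(p))$ satisfies
\begin{equation}\label{eq-U}
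\P(U\ge L)\le e^{-Lp},\qquad L\ge1 .
\end{equation}

\proof[Proof of Theorem \ref{res-TCI}]
The lower bound is $\Tb(\mu,\nu)\ge\|\bary\nu\|$. For the upper bound, let
$\Hnm\le q$ and let $g$ be convex and $1$-Lipschitz. If $q\le1$, Lemma \ref{res-r}
gives $\int g\,d\mu-\int g\,d\nu\le C\Theta(q)$. If $q\ge1$, then \eqref{eq-U}
with $p=q$ gives $\E e^{qU/2}\le e^{q/2}+1$. By the entropy inequality, the mean
of $U$ under $\nu$ is at most $5$. In both cases \eqref{eq-dual} yields
$\Tb(\mu,\nu)\le C\Theta(q)$.

By Lemma \ref{res-r}(c), $\Theta(q)\le Cr(q)$ for $q\le1$. For $q\ge1$, it follows
that $\Theta(q)\le Cr(q)+\int_1^qr(u)\,du/u$, which gives the last two assertions.
\endproof

\section{Some applications: a modified logarithmic Sobolev inequality and
deviations of empirical means}\label{sec-appl}

\subsection{A modified logarithmic Sobolev inequality}

Theorem \ref{res-iso} holds with the same constant for all the products
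$\mu^{\otimes N}$. A large deviation argument, in the manner of \cite{GL,Goz},
turns it into a functional inequality. Put
$\overline\Lambda(\theta)=\max\{\Lambda_\mu(\theta),\Lambda_\mu(-\theta)\}$.

\begin{thm}\label{res-LSI}
There is a universal $C$ with the following property. Let $g$ be a convex $C^1$
function such that $\overline\Lambda(C\nabla g)$ is bounded, and let $\nu$ be the
probability measure proportional to $e^{-g}\mu$. Then
\[
\Hnm\le\int\overline\Lambda(C\nabla g)\,d\nu .
\]
\end{thm}

\proof
Let $c$ be the constant of Theorem \ref{res-iso}, $L=2/c$, $C=2L$ and
$\varphi=\overline\Lambda(L\nabla g)$. The function $\varphi$ is bounded, $g$ is
Lipschitz, and $e^{-2g}$ is $\mu$-integrable because $g$ lies above its tangent
plane at $0$. In particular $g\in L^2(\nu)$. Add a constant to $g$ so that
$\nu=e^{-g}\mu$. Then $H:=\Hnm=-\int g\,d\nu$, and we may assume $H>0$.

The set $A_N=\{x\in(\R^n)^N;\ \sum_ig(x_i)\le-NH\}$ is closed and convex. The
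density of $\nu^{\otimes N}$ with respect to $\mu^{\otimes N}$ is at least
$e^{NH}$ on $A_N$. It is at most $e^{NH+\sqrt N}$ on the part of $A_N$ where
$\sum_ig(x_i)\ge-NH-\sqrt N$, whose $\nu^{\otimes N}$-measure has a positive limit
by the central limit theorem. Hence
\[
e^{-NH-o(N)}\le\mu^{\otimes N}(A_N)\le e^{-NH}.
\]
Let $p=NH/2$ with $N$ large, let $Z$ be the body $Z_p$ of $\mu^{\otimes N}$, and
fix $\varepsilon\in(0,1]$. By Theorem \ref{res-iso},
\begin{equation}\label{eq-LD1}
\mu^{\otimes N}(A_N+\varepsilon Z)\ge e^{c\varepsilon p-NH-o(N)} .
\end{equation}

Every real random variable satisfies $(\E|Y|^p)^{1/p}\le p+\log\E e^{|Y|}$, since
$|Y|-\log\E e^{|Y|}$ is stochastically dominated by a standard exponential
variable. Hence the support function of $Z$ at $(\theta_1,\dots,\theta_N)$ is at
most $(p+1+\sum_i\overline\Lambda(L\theta_i))/L$. By the convexity of $g$, every
$y\in A_N+\varepsilon Z$ therefore satisfies
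\[
\sum_ig(y_i)\le-NH+\frac\varepsilon L\Big(p+1+\sum_i\varphi(y_i)\Big).
\]
Markov's inequality gives
\begin{equation}\label{eq-LD2}
\mu^{\otimes N}(A_N+\varepsilon Z)\le e^{-NH+\varepsilon(p+1)/L}
\left(\int e^{\varepsilon\varphi/L}d\nu\right)^N .
\end{equation}
Compare \eqref{eq-LD1} and \eqref{eq-LD2}, let $N\to\infty$, then divide by
$\varepsilon$ and let $\varepsilon\to0$. We obtain
$(c-1/L)H/2\le L^{-1}\int\varphi\,d\nu$, that is $H\le2\int\varphi\,d\nu$.
Finally, $2\varphi\le\overline\Lambda(2L\nabla g)$ by convexity.
\endproof

\subsection{Fluctuations of a norm}

The next statement is the lower half of the comparison asked for in
\cite[Conjecture 3]{LW}, up to a dimension-free logarithm.

\begin{cor}
For every norm and every $p\ge1$,
\[
\Big(\E\big(\E\|X\|-\|X\|\big)_+^p\Big)^{1/p}\le C\int_1^{2p}\sigma_q\,\frac{dq}q
\le C\sigma_p\log(2+p).
\]
\end{cor}

\proof
Integrating \eqref{eq-U} with $g=\|\cdot\|$ bounds the left-hand side by
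$C\Theta(p)$. Conclude with Lemma \ref{res-r} and \eqref{eq-Borell}.
\endproof

\subsection{Deviations of empirical means}

Let $X_1,X_2,\dots$ be independent with law $\mu$, and let
$S_N=(X_1+\dots+X_N)/N$. Upper deviations of $\|S_N\|$ were derived from
$T_1$-inequalities in \cite{GL}. For lower deviations, we get a bound which
depends neither on $n$ nor on the size of $\E\|X\|$.

\begin{cor}
For every convex $1$-Lipschitz function $g$, all $N\ge1$ and all $t\ge1/N$,
\[
\P\big(g(S_N)\le\E g(S_N)-C\,\Theta(t)\big)\le e^{-Nt}.
\]
\end{cor}

\proof
The law $\mu_N$ of $S_N$ is centered and log-concave. Let $r_N$ and $\Theta_N$ be
the associated functions. If $\nu=f\mu_N$ has entropy at most $q$ with respect to
$\mu_N$, then $f(S_N)\mu^{\otimes N}$ has entropy at most $q$ with respect to
$\mu^{\otimes N}$. The average of its $N$ marginals has the same barycenter as
$\nu$, and entropy at most $q/N$ with respect to $\mu$. Hence $r_N(q)\le r(q/N)$
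and $\Theta_N(Nt)\le\Theta(t)$. Apply Proposition \ref{res-lower} to $\mu_N$ with
$p=Nt$.
\endproof

By Cram\'er's theorem applied to linear $g$, the quantity $C\Theta(t)$ cannot be
replaced by anything smaller than $r(t)$.

\end{document}
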